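# Genus three strata from plane cubics and chords of a conic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Looijenga–Mondello description of the genus three strata of abelian differentials by the root systems $E_6$ and $E_7$, including the extension across the hyperelliptic locus. One argument on irreducible plane cubics handles all five strata. The extension is read off from the equation of a chord of a conic.

## 1. The theorem

Let $\mathbf k$ be a partition of 4. Let $\mathbb P\mathcal H(\mathbf k)$ be the orbifold of pairs $(C,D)$, where $C$ is a smooth complex curve of genus 3 and $D$ is an effective canonical divisor of type $\mathbf k$. As in [LM], we omit the two components that consist entirely of hyperelliptic curves. The dimension is 4 plus the number of parts of $\mathbf k$.

If $C$ is not hyperelliptic, it is a plane quartic and $D$ is cut out by a line $L$. Let $X$ be the double plane branched along $C$, and let $A\subset X$ be the preimage of $L$. Let $Q\subset\operatorname{Pic}X$ be the orthogonal complement of the components of $A$, and put $G=\operatorname{Pic}^0A$. Restriction of line bundles gives the *period*
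$$\chi:Q\longrightarrow G .$$
The possibilities are as follows. The last column is used in §§4–6.

| $\mathbf k$ | $A$ | $Q$ | $G$ | $m$ |
|---|---|---|---|---|
| $(1^4)$ | smooth | $E_7$ | elliptic curve | 8 |
| $(2,1^2)$ | nodal | $E_7$ | $\mathbb C^*$ | 7 |
| $(3,1)$ | cuspidal | $E_7$ | $\mathbb C$ | |
| $(2^2)$ | two curves meeting in two points | $E_6$ | $\mathbb C^*$ | 6 |
| $(4)$ | two tangent curves | $E_6$ | $\mathbb C$ | |

A *root* is a vector of square $-2$. Let $\operatorname{Hom}(Q,G)^\circ$ be the set of homomorphisms with no root in their kernel. Define the effective orbifold
$$S(\mathbf k)=\operatorname{Hom}(Q,G)^\circ\Big/\frac{\operatorname{Aut}Q\times\operatorname{Aut}G}{\langle(-1,-1)\rangle}.$$
For $\mathbf k=(1^4)$, the curve $G=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ varies over the upper half plane and $\operatorname{Aut}G$ is replaced by $\mathrm{SL}_2(\mathbb Z)$. This orbifold maps to the moduli space $\mathcal M_{0,(4)}$ of four unordered points on a line, by taking the branch points of $G\to G/\pm1$.

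Three of the strata contain hyperelliptic curves. For these, [LM] adds a boundary divisor to $S(\mathbf k)$. We call the result $\widehat S(\mathbf k)$ and recall its definition in §4. In [LM] it is denoted $S_{(A_7)}$, $S_{(A_6)}$ or $S_{(A_5)}$.

**Theorem** (Looijenga–Mondello).

**(a)** *For each $\mathbf k$, the period is an isomorphism of orbifolds from the nonhyperelliptic part of $\mathbb P\mathcal H(\mathbf k)$ onto $S(\mathbf k)$. For $\mathbf k=(1^4)$ it is an isomorphism over $\mathcal M_{0,(4)}$.*

**(b)** *For $\mathbf k=(1^4),(2,1^2),(2^2)$, it extends to an isomorphism from $\mathbb P\mathcal H(\mathbf k)$ onto $\widehat S(\mathbf k)$ with isotropy $\mathbb Z/2$ added along the boundary. The hyperelliptic locus is thereby a $\mathbb Z/2$-gerbe over the boundary. For $(1^4)$ it is the fibre over the cusp of $\overline{\mathcal M}_{0,(4)}$.*

Adding isotropy $\mathbb Z/2$ means adjoining, in each chart, a square root of the equation of the boundary. It accounts for the hyperelliptic involution, which [LM] records through the gerbe. Part (a) is Theorem 1.1 of [LM]. Part (b) comprises their Proposition 2.1 and Theorems 4.2, 5.1 and 5.2. Numbers refer to the arXiv version.

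### Earlier proofs

The four singular cases of (a) go back to Looijenga [L1]. They are also treated, one type of curve $A$ at a time, by Thorne [Th] and Bergvall [Be]. The smooth case is the Torelli theorem for a del Pezzo surface with a smooth anticanonical curve; see Mérindol [Me] and the accounts in [GS, FG]. A general Torelli theorem for anticanonical cycles is proved in [GHK].

For (b), the proof in [LM, §§3–5] embeds the curves bicanonically in $\mathbb P^5$ and degenerates the Veronese surface to a cone. It then studies intersection theory on a singular double cover of the cone, and specializes Picard groups on a blown-up threefold. Looijenga [L2] had earlier analysed the hyperelliptic limit for $(2,1^2)$ using the anticanonical model.

### What is new

The theorem is known, and so is the idea of rebuilding $X$ from points on a genus one curve. The contribution is a shorter proof, with three simplifications.

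1. **One argument for five strata.** When $A$ is reducible we contract one of its components. Every case then becomes an irreducible cubic with seven points. In the $E_6$ cases the seventh point is the singular point.
2. **No limit surface.** The extension (b) follows from one formula: the chord through the points $b_i,b_j$ of a conic meets the chord through $0,\infty$ at the point $b_ib_j$. The bicanonical model, the singular surfaces and the specialization of Picard groups are not needed.
3. **Pointwise arguments suffice.** By Lemma 1, the orbifold statements reduce to bijections, orders of isotropy groups and one limit of sequences.

No result of [LM], [L1] or [L2], and no Torelli theorem, is used in the proof. In §6 we deduce the fundamental groups, correcting two presentations in the arXiv version of [LM].

## 2. Standard facts

**(P) Double planes** [Do, Chapters 6 and 8]. The double planes branched along smooth quartics are exactly the smooth projective surfaces with $-K$ ample and $K^2=2$. The covering map is given by $|-K|$. Every class $e$ with $e^2=K\cdot e=-1$ is the class of a unique exceptional curve. These curves are the components of the preimages of the 28 bitangents. Each belongs to a set of seven disjoint ones, and contracting any such set gives $\mathbb P^2$.

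The covering involution $\iota$ satisfies $e+\iota e=-K$, so it acts as $-1$ on the negative definite lattice $K^\perp$. It also acts as $-1$ on $\operatorname{Pic}^0A$, because $\mathcal L\otimes\iota^*\mathcal L$ is pulled back from $L\cong\mathbb P^1$.

**(C) Cubics.** Let $Z$ be an irreducible plane cubic with a smooth point $o$. Then $p\mapsto\mathcal O(p-o)$ identifies the smooth locus of $Z$ with $\operatorname{Pic}^0Z$. This group is an elliptic curve, $\mathbb C^*$ or $\mathbb C$, and $Z$ is recovered from it by adding nothing, a node or a cusp. So every isomorphism $\operatorname{Pic}^0Z\to\operatorname{Pic}^0Z'$ comes from a unique isomorphism $(Z,o)\to(Z',o')$.

**(T) Theta characteristics** [Mu; Do, Chapter 5]. In a family of smooth curves, the odd theta characteristics form an unramified cover of the base. In genus 3 there are 28, and each contains exactly one effective divisor. On a quartic these divisors are the contact divisors of the bitangents. On a hyperelliptic curve they are the sums of two distinct Weierstrass points.

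We also use a well-known principle; see [GeS] for an algebraic version.

**Lemma 1.** *Let $f$ be a holomorphic bijection between the underlying spaces of two effective complex orbifolds of the same dimension. Suppose that $f$ preserves the order of the isotropy group at a general point of every divisor. Then $f$ is an isomorphism of orbifolds.*

*Proof.* The underlying spaces are normal, so $f$ is biholomorphic; identify them. Take charts $U\to V\leftarrow U'$ of the two orbifolds, and let $U''$ be the normalization of $U\times_VU'$. Outside codimension two, both charts are locally $(z_1,z_2,\dots)\mapsto(z_1^k,z_2,\dots)$, with the same branch divisor and the same $k$. So the finite maps $U''\to U$ and $U''\to U'$ are unramified in codimension one. By purity of the branch locus they are unramified everywhere. Hence the two charts are locally isomorphic over $V$. ∎

## 3. Proof of (a)

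A *plane model* is an irreducible cubic $Z\subset\mathbb P^2$ with distinct points $p_1,\dots,p_7\in Z$, of which the first six are smooth. Put $n=7$ if $p_7$ is smooth and $n=6$ if it is singular.

Let $f:X\to\mathbb P^2$ be the blow-up of the seven points. Let $e_i$ be the exceptional curves and $\ell$ the class of a line. Then $A=f^*Z-\sum e_i$ is anticanonical. For $n=7$ it is a copy of $Z$. For $n=6$ it is the union of two exceptional curves, namely $e_7$ and the strict transform of $Z$. In both cases
$$Q=\Big\{d\ell+\sum_{i\le n}a_ie_i:\ 3d+\sum a_i=0\Big\}.$$
This is the standard $E_n$ lattice. It has the basis $\ell-3e_1,\ e_2-e_1,\dots,e_n-e_1$.

Pullback identifies $\operatorname{Pic}^0Z$ with $\operatorname{Pic}^0A$. To see this for $n=6$, use $\operatorname{Pic}^0=H^1(\mathcal O)/H^1(\mathbb Z)$. Collapsing the sphere $e_7$ does not change $H^1(\mathbb Z)$. It does not change $H^1(\mathcal O)$ either, since $Rf_*\mathcal O_X=\mathcal O_{\mathbb P^2}$ and $Rf_*K_X=K_{\mathbb P^2}$ give $Rf_*\mathcal O_A=\mathcal O_Z$. The period is therefore
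$$\chi(\ell-3e_1)=\mathcal O_Z(1)\otimes\mathcal O_Z(-3p_1),\qquad \chi(e_i-e_1)=\mathcal O_Z(p_i-p_1)\quad(i\le n).\tag{1}$$

Every pair $(X,A)$ of §1 has a plane model. Call a sequence of disjoint exceptional curves $e_1,\dots,e_7$ *admissible* if $A$ is irreducible or $A=e_7+\iota e_7$. Such sequences exist by (P), and contracting one maps $A$ onto an irreducible cubic. The strict transform of this cubic meets each $e_i$ once, except that $\iota e_7\cdot e_7=2$ in the reducible case. So we obtain a plane model.

**Lemma 2.** *For the surface of a plane model, $-K$ is ample if and only if $\ker\chi$ contains no root.*

*Proof.* We have $K^2=2$, and $-K$ is positive on the components of $A$. If $-K$ is not ample, Nakai's criterion therefore gives an irreducible curve disjoint from $A$. Its class lies in $\ker\chi$. It has negative square, so it is a root by adjunction.

Conversely, suppose $-K$ is ample. Reflections in roots of $Q$ act on $\operatorname{Pic}X$, fixing the components of $A$. By (P) they permute the admissible sequences. All roots are conjugate, so each root is $e_2-e_1$ for some admissible sequence. Its period $\mathcal O(p_2-p_1)$ is nontrivial by (C). ∎

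**Proposition 3.** *The functor $(X,A)\mapsto(Q,G,\chi)$ is an equivalence from the groupoid of pairs in §1 to the groupoid of triples with $(Q,G)$ as in the table and $\chi\in\operatorname{Hom}(Q,G)^\circ$.*

*Proof.* *Every triple occurs.* Realize $G$ as the smooth locus of a Weierstrass cubic $Z$, with origin at a flex. Written additively, equations (1) become
$$3p_1=-\chi(\ell-3e_1),\qquad p_i=p_1+\chi(e_i-e_1)\quad(i\le n).\tag{2}$$
They have a solution because $G$ is divisible. The $p_i$ are distinct because the $e_i-e_j$ are roots. If $n=6$, let $p_7$ be the singular point. By Lemma 2 and (P), this plane model gives the required pair.

*Every isomorphism lifts uniquely.* Let $\phi:Q\to Q'$ and $\psi:G\to G'$ form an isomorphism between the triples of $(X,A)$ and $(X',A')$.

First, $\phi$ extends uniquely to an isometry $\Phi:\operatorname{Pic}X\to\operatorname{Pic}X'$ that carries the components of $A$ to those of $A'$.

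- For existence, identify the two Picard lattices by admissible sequences. The group $\operatorname{Aut}Q$ is generated by reflections and $-1$. Reflections extend, and $-1$ extends as $\iota$.
- For uniqueness, note that $Q$ and the components of $A$ span $\operatorname{Pic}X\otimes\mathbb Q$. So we need only exclude an isometry that fixes $Q$ and exchanges two components. It would be the reflection in $v=\iota e_7-e_7$. This reflection is not integral, since $v^2=-6$ and $v\cdot e_1=1$.

Now take an admissible sequence on $X$ and its image under $\Phi$ on $X'$. An isomorphism of pairs inducing $\phi$ is then the same as a projective transformation between the two plane models. By (C) there is exactly one isomorphism $h:Z\to Z'$ that induces $\psi$ and sends $p_1$ to $p_1'$. By (1), it sends $p_i$ to $p_i'$ for $i\le n$ and carries $\mathcal O_Z(1)$ to $\mathcal O_{Z'}(1)$. It also preserves the singular point, if there is one. So $h$ extends uniquely to a projective transformation of plane models. ∎

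By (P), the pairs $(C,D)$ and $(X,A)$ have the same isomorphism classes, and $\operatorname{Aut}(C,D)=\operatorname{Aut}(X,A)/\langle\iota\rangle$. The involution $\iota$ induces $(-1,-1)$. So Proposition 3 shows that the period is a bijection onto $S(\mathbf k)$ that preserves isotropy groups.

Its inverse is holomorphic. Indeed, (2) has local solutions holomorphic in $\chi$ and $\tau$. The blow-ups then form a holomorphic family, and so do their anticanonical maps and branch curves. By Lemma 1, the period is an isomorphism of orbifolds.

Finally, for $\mathbf k=(1^4)$ the curve $G\cong A$ is the double cover of $L$ branched along $D$. So the isomorphism lies over $\mathcal M_{0,(4)}$. This proves (a). ∎

## 4. The spaces $\widehat S(\mathbf k)$

We recall the definition from [LM] and put it in coordinates. Let $m\in\{6,7,8\}$ be as in the table.

Choose simple roots of $Q=E_n$ consisting of a chain $\alpha_1,\dots,\alpha_{n-1}$ and a root $\beta$ joined to $\alpha_3$. Define a further root
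$$\alpha_7=\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4+\alpha_5+2\beta .\tag{3}$$
Then $\alpha_1,\dots,\alpha_{m-1}$ span a lattice $Q_0$ of type $A_{m-1}$. Let $\varpi:Q\to\mathbb Z$ be the coefficient of $\beta$. Thus $Q_0=\ker\varpi$ for $m\le7$, and $Q_0=\varpi^{-1}(2\mathbb Z)$ for $m=8$.

**For $m=6,7$**, add to the torus $\operatorname{Hom}(Q,\mathbb C^*)$ one toric divisor for each conjugate of $\varpi$. Remove the fixed loci of the reflections and divide by $\operatorname{Aut}Q$. This is $\widehat S$. Near the divisor of $\varpi$ we have the coordinates
$$u_i=\chi(\alpha_i)\in\mathbb C^*\quad(i<m),\qquad s=\chi(\beta)\in\mathbb C,\tag{4}$$
and the divisor is $s=0$.

**For $m=8$**, write $G=\mathbb C^*/q^{\mathbb Z}$ near the cusp, with $q=r^2$. Over the $r$-disc these curves extend to a family of groups $\mathcal J$ with central fibre $\mathbb C^*\times\{\pm1\}$. For $c\in\mathbb C^*$, the sections $c$ and $cr$ pass through $(c,1)$ and $(c,-1)$.

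In the central fibre of $\operatorname{Hom}(Q,\mathcal J)$, keep the components on which the kernel of $Q\to\{\pm1\}$ is conjugate to $Q_0$. Remove the fixed loci of the reflections, and divide by $\operatorname{Aut}Q$ and by $r\mapsto-r$. This is $\widehat S$ near its boundary.

Near the component of $Q_0$ there are coordinates $u_1,\dots,u_6,c,r$, where $\chi(\alpha_i)=u_i$ and $\chi(\beta)=cr$. The involution $r\mapsto -r$ acts freely, by $(c,r)\mapsto(-c,-r)$. On the quotient we may replace $c,r$ by $s=cr$ and $u_7=c^2u_1u_2^2u_3^3u_4^2u_5$. By (3), we again get the chart (4), now with
$$q=s^2M(u),\qquad M(u)=u_1u_2^2u_3^3u_4^2u_5/u_7 .\tag{5}$$

**The boundary.** In all three cases the stabilizer $N\subset\operatorname{Aut}Q$ of the divisor $s=0$ acts faithfully on $Q_0$. Hence $\mathfrak S_m\subset N\subset\operatorname{Aut}Q_0=\pm\mathfrak S_m$.

- For $m=8$, the group $N$ contains $-1$, so $N=\pm\mathfrak S_8$.
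- For $m=7$, it is the stabilizer of a fundamental weight in $W(E_7)$, so $N=\mathfrak S_7$.
- For $m=6$, it contains minus the reflection in $\alpha_7$, so $N=\pm\mathfrak S_6$.

The reflections preserving the divisor are those in roots of $Q_0$. So the boundary of $\widehat S$ is $\operatorname{Hom}(Q_0,\mathbb C^*)^\circ/N$, and its general point has trivial isotropy.

Put $u_i=b_{i+1}/b_i$. The boundary becomes the space of $m$-element subsets $\{b_1,\dots,b_m\}$ of $\mathbb C^*$, up to scaling and, for even $m$, inversion.

The same data classify the hyperelliptic pairs in $\mathbb P\mathcal H(\mathbf k)$. Such a curve is a double cover of $\mathbb P^1$ branched at eight points $b_1,\dots,b_8$, and $D$ is the pullback of $0+\infty$. We take $b_8=\infty$ if $m\le7$, and also $b_7=0$ if $m=6$.

Sending this pair to the point $u_i=b_{i+1}/b_i$, $s=0$ extends the period to a bijection
$$\widehat\chi:\mathbb P\mathcal H(\mathbf k)\to\widehat S(\mathbf k).$$

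## 5. Proof of (b)

**Proposition 4.** *If a sequence of nonhyperelliptic pairs $(C,D)$ in $\mathbb P\mathcal H(\mathbf k)$ converges to a hyperelliptic pair $(C_0,D_0)$, then the periods converge to $\widehat\chi(C_0,D_0)$.*

*Proof.* We work in an orbifold chart and suppress the index of the sequence. All statements are meant for large index.

**Step 1: bitangents tend to chords.** Choose a continuously varying basis $x,y,z$ of differentials with $D=\operatorname{div}z$. Arrange that the canonical image of $C_0$ is the conic $H=xy+z^2=0$, parametrized by $b\mapsto(b^2:-1:b)$, with branch points $b_i$ as in §4.

The quartics $C=\{F=0\}$ converge to this conic. By Hurwitz's theorem, any nonzero limit of their equations vanishes only on the conic. So after scaling, $F\to H^2$. The surface $X$ is $w^2=F$.

By (T), we can label the bitangents $L_{ij}$ so that $L_{ij}$ tends to the chord through $b_i$ and $b_j$. On $L_{ij}$ we have $F=H_{ij}^2$ for a quadratic form $H_{ij}$. Choose its sign so that $H_{ij}\to H$. Let $E_{ij}$ be the exceptional curve $w=H_{ij}$ over $L_{ij}$.

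For finite $b_i,b_j$ the chord has the equation
$$x-b_ib_j\,y-(b_i+b_j)z=0 .$$
Let $p_{ij}$ be the point where $E_{ij}$ meets $A=\{z=0\}$. Setting $y=1$, we get
$$(x,w)(p_{ij})\to(b_ib_j,\ b_ib_j),\qquad (x,w)(\iota p_{ij})\to(b_ib_j,\ -b_ib_j).\tag{6}$$

**Step 2: a root basis.** We claim that
$$E_{ij}\cdot E_{kl}=1-|\{i,j\}\cap\{k,l\}| .\tag{7}$$
These numbers also appear in [L2] and [LM]. Here is a direct proof.

If the index pairs are disjoint, the two chords meet at a point where $H\ne0$. So $E_{ij}$ misses $\iota E_{kl}$, and $E_{ij}\cdot E_{kl}=1$. It follows that $E_{12}+E_{34}+E_{56}+E_{78}+2K$ lies in $K^\perp$ and has square zero. It is therefore zero. Intersecting with $E_{13}$ gives $E_{13}\cdot E_{12}+E_{13}\cdot E_{34}=0$. Both terms are nonnegative, so both vanish. This proves (7) by symmetry.

For $1\le i\le7$ pick $k\le6$ different from $i$ and $i+1$, and put
$$\alpha_i=E_{i+1,k}-E_{ik},\qquad \beta=\iota E_{67}-E_{45}.$$
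By (7), these are roots in $K^\perp$ and the $\alpha_i$ form a chain. Moreover $\beta\cdot\alpha_3=1$, $\beta\cdot\alpha_7=-1$, and $\beta\cdot\alpha_i=0$ otherwise.

If $m=6$, then $L=L_{78}$, and $\alpha_1,\dots,\alpha_5,\beta$ are orthogonal to $E_{78}$. So in every case $\alpha_1,\dots,\alpha_{n-1},\beta$ lie in $Q$ and have the Gram matrix of $E_n$. They therefore form a basis as in §4. Relation (3) holds because both sides have the same products with $\alpha_1,\dots,\alpha_6,\beta$.

It remains to show that $u_i\to b_{i+1}/b_i$ for $i<m$ and that $s\to0$, where
$$\chi(\alpha_i)=\mathcal O_A(p_{i+1,k}-p_{ik}),\qquad \chi(\beta)=\mathcal O_A(\iota p_{67}-p_{45}).\tag{8}$$

**Step 3: the cases $m=6,7$.** The divisor $D$ has a double point near $(1:0:0)$. After changes of coordinates and scale that tend to the identity, we may assume $F(x,1,0)=x^2-c$. Here $c=0$ exactly when $m=6$. Put
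$$\xi=(x+w)/2 .$$
For $m=7$, this function maps the smooth locus of $A$ isomorphically onto $\mathbb C^*$. For $m=6$, it does so on the part of the smooth locus lying in $E_{78}=\{w=x\}$. By (7), that part contains all the points in (8).

By (C), the rule $\mathcal O(p-p')\mapsto\xi(p)/\xi(p')$ identifies $G$ with $\mathbb C^*$. By (6), we have $\xi(p_{ij})\to b_ib_j$ and $\xi(\iota p_{67})\to0$. Hence $u_i\to b_{i+1}/b_i$ and $s\to0$.

**Step 4: the case $m=8$.** Now $A$ is the smooth curve $w^2=F(x,1,0)$, and $F(x,1,0)\to x^2$. Over any fixed annulus $1/R\le|x|\le R$, it eventually splits into an *upper* sheet, where $w/x\to1$, and a *lower* sheet, where $w/x\to-1$.

Let $\lambda$ be the integral of the holomorphic form $dx/w$ around the upper unit circle. Then $\lambda\to2\pi i$. In particular this simple loop is not null-homologous, so it belongs to a basis of $H_1(A,\mathbb Z)$. Integrating from the upper point over $x=1$ therefore gives an isomorphism
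$$\xi=\exp\Big(\frac{2\pi i}{\lambda}\int\frac{dx}{w}\Big):A\longrightarrow\mathbb C^*/q^{\mathbb Z},\qquad 0<|q|<1 .$$
On the upper sheet, $\xi$ has a single-valued branch, which tends to $x$ uniformly over each annulus. By (6) and (8), this branch gives representatives $u_i$ of $\chi(\alpha_i)$ with $u_i\to b_{i+1}/b_i$.

Let $\Omega\subset\mathbb C^*$ be compact. By Rouché's theorem, the branch eventually takes every value in $\Omega$ on the upper sheet over one fixed annulus. Since $\xi$ is injective, two things follow.

- Distinct points of $\Omega$ are distinct modulo $q^{\mathbb Z}$. As $\Omega$ is arbitrary, $q\to0$.
- The point $\iota p_{67}$ is on the lower sheet, so $\xi(\iota p_{67})$ has no representative in $\Omega$. As $\xi(p_{45})\to b_4b_5$, the representatives of $\chi(\beta)$ eventually avoid every compact subset of $\mathbb C^*$.

By (3), each representative $s$ of $\chi(\beta)$ satisfies $s^2M(u)\in q^{\mathbb Z}$. Choose $s$ so that $s^2M(u)$ equals $1$ or $q$. Since $M(u)$ converges in $\mathbb C^*$, the value $1$ would put $s$ in a fixed compact set. So eventually $s^2M(u)=q$. By (5), the numbers $(u,s)$ are then the chart coordinates of $\chi$, and $s\to0$. ∎

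The hyperelliptic locus has dimension $m-1$ in a stratum of dimension $m$, so its complement is dense. Proposition 4 therefore shows that the bijection $\widehat\chi$ is continuous. It is holomorphic by Riemann's extension theorem.

Off the hyperelliptic locus, $\widehat\chi$ preserves isotropy groups by (a). A general hyperelliptic pair has automorphism group $\mathbb Z/2$, while a general boundary point of $\widehat S$ has trivial isotropy. So Lemma 1 applies once $\mathbb Z/2$ is added along the boundary. For $m=8$ the boundary is the locus $q=0$, which is the fibre over the cusp. This proves (b). ∎

## 6. Fundamental groups

This section is an application and is not needed for the theorem. Write $\operatorname{Art}(\Gamma)$ for the Artin group of a diagram $\Gamma$. For a subdiagram of finite type, $\Delta$ denotes the Garside element, the positive lift of the longest element.

**Corollary.** *The strata $\mathbb P\mathcal H(4)$ and $\mathbb P\mathcal H(3,1)$ are orbifold classifying spaces for $\operatorname{Art}(E_6)$ and $\operatorname{Art}(E_7)$ modulo their centres. Moreover,*
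$$\pi_1^{\rm orb}\,\mathbb P\mathcal H(2,1^2)=\big(\operatorname{Art}(\widetilde E_7)\rtimes\langle g\rangle\big)\big/\langle\!\langle\gamma^2\rangle\!\rangle,\qquad \gamma=g\,\Delta_{A_7}\Delta_{A_6}^{-2}\Delta_{E_7},$$
$$\pi_1^{\rm orb}\,\mathbb P\mathcal H(2^2)=\big(\operatorname{Art}(\widetilde E_6)\rtimes\mathfrak S_3\big)\big/\langle\!\langle\gamma^2\rangle\!\rangle,\qquad \gamma=\Delta_{A_5+A_1}\Delta_{A_5}^{-2}\Delta_{E_6}.$$
*Here $g$ is the involution of the diagram $\widetilde E_7$. In each line the three subdiagrams are obtained by deleting, respectively, $\beta$, both $\beta$ and the affine node, and the affine node.*

*Proof.* By Brieskorn [Br] and Deligne [De], $\operatorname{Hom}(Q,\mathbb C)^\circ/W(E_n)$ is a classifying space for $\operatorname{Art}(E_n)$. The orbifold $S$ is its quotient by $\mathbb C^*$ for $E_6$, and by $\mathbb C^*/\pm1$ for $E_7$. An orbit represents $\Delta^2$, respectively $\Delta$, which generates the infinite cyclic centre [De]. The homotopy sequence gives the first assertion.

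Now let $G=\mathbb C^*$ and $\Gamma=\widetilde E_n$. Remove from $\operatorname{Hom}(Q,\mathbb C)$ the hyperplanes on which a root takes an integer value. Through $\exp(2\pi i\,\cdot)$, the orbifold $S$ is the quotient of this complement by
$$\operatorname{Hom}(Q,\mathbb Z)\rtimes\operatorname{Aut}Q=W(\Gamma)\rtimes\operatorname{Aut}\Gamma .$$
By van der Lek [vdL], its fundamental group is $\operatorname{Art}(\Gamma)\rtimes\operatorname{Aut}\Gamma$. An Artin generator is a path into an adjacent alcove that passes the wall with imaginary part pointing forward. The opposite convention inverts all generators and gives the same presentation.

By (b) and van Kampen's theorem, we must kill the square of a meridian $\gamma$ of the boundary of $\widehat S$. Take a general $v$ in the fundamental alcove and $R\gg0$. In the chart (4), the path $v+t\varpi+iR\varpi$, $0\le t\le1$, is such a meridian. Join its ends vertically to the real locus. It passes each wall between $v$ and $v+\varpi$ once, with imaginary part pointing forward. So $\gamma$ is the positive lift of the translation $t_\varpi$, that is, a reduced expression read in the Artin generators. Its length is $\sum_{\alpha>0}\varpi(\alpha)$, which is $35+2\cdot7=49$ for $E_7$ and $20+2=22$ for $E_6$.

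The translation $t_\varpi$ is the product of the point reflections in the vertices $\varpi/2$ and $0$ of the alcove. Write these as $g_1w_1$ and $w_0g_0$, where $g_j\in\operatorname{Aut}\Gamma$ and $w_j$ is the longest element of the vertex stabilizer. Let $w'$ be the longest element of $W(A_{m-1})$. In the product
$$t_\varpi=g_1(w_1w')(w'w_0)g_0$$
the lengths add, since $(28-21)+(63-21)=49$ and $(16-15)+(36-15)=22$. So the positive lift is the product of the lifts of the factors.

For $E_7$ we have $g_0=1$ and $g_1=g$. For $E_6$, both $g_j$ equal the involution fixing the two deleted nodes. It commutes with the three Garside elements and so cancels. This gives the stated formulas. ∎

**Remark.** These two groups have abelianizations $\mathbb Z/98\oplus\mathbb Z/2$ and $\mathbb Z/44\oplus\mathbb Z/2$. If the hyperelliptic isotropy is ignored, the relation becomes $\gamma=1$, and the abelianizations are $\mathbb Z/98$ and $\mathbb Z/22\oplus\mathbb Z/2$. Theorems 5.3 and 5.4 in the arXiv version of [LM] give $\mathbb Z/70$ and $\mathbb Z/20\oplus\mathbb Z/2$. Those presentations therefore need correction under either convention. I have not compared the journal version.
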